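\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\bf Proof\ }}
\newcommand{\eproof}{\hfill$\blacksquare$\bigskip}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fT}{\mathfrak T}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CV}{\mathcal V}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}

\begin{document}

\title{Associative de Rham Complexes on Quantum Groups\\ and the Need for Non-Associative Geometry}
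\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which standard quantum groups $\C_q[G]$, with $G$ simple, carry an associative deformation of the de Rham complex of $G$ that is left-covariant and ribbon. Here `ribbon' means that the modular automorphism of the Haar functional extends to forms. Such a calculus exists if and only if $G$ has type $A$, $C$ or $D$. We construct one uniformly in these types, and show that it has the classical cohomology and a fundamental twisted cyclic cocycle. For $B_r$ with $r\ge3$ and for the five exceptional groups there is an obstruction, already on 2-forms. For these groups the known nonassociative calculus therefore has no associative substitute of this kind. The obstruction comes from affine coordinates on the dual Poisson group.
\end{abstract}

\section{Introduction}

In \cite{Wor1} Woronowicz found a three-dimensional differential calculus on $SU_q(2)$ which becomes the de Rham complex at $q=1$, and in \cite{Wor2} he set up the general theory of covariant calculi. The bicovariant ones were later classified \cite{BauSch,Ma:cla}. On a standard quantum group $\C_q[G]$ with $G$ simple, all of them have too large a dimension. Beggs and Majid \cite{BegMa} traced this to a semiclassical obstruction. They also showed that a Drinfeld cotwist gives a bicovariant calculus of the classical dimension, provided that the product of forms is only required to be associative up to an associator. Akrami and Majid \cite{AkrMa} took this as a sign that ordinary quantum groups already call for nonassociative geometry, and developed the cyclic cohomology suited to it.

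The obstruction of \cite{BegMa}, however, uses covariance from both sides. Woronowicz's original example is only left-covariant, and left covariance is enough for the construction of twisted cyclic cocycles in \cite{KMT}. So one must ask whether associativity can be kept by giving up right covariance. Schm\"udgen and Sch\"uler \cite{SchSch} showed that it can for $SL_q(N)$, and Heckenberger \cite{Hec} classified the possibilities for $SL_q(2)$. For the other simple groups we know of no earlier construction and no earlier obstruction. There are related results on quantum flag manifolds: the de Rham complexes of Heckenberger and Kolb \cite{HecKol} in the irreducible case, the Dolbeault complexes of \'O~Buachalla and Somberg \cite{OBS} in type $A$, and the first order calculi of Matassa \cite{Mat}.

We answer the question for calculi that are {\em ribbon} in the sense of \cite{AkrMa} with respect to the modular automorphism of the Haar functional. This says simply that the automorphism extends to forms, or equivalently that the square of the antipode does. It holds, for example, if the calculus is right-covariant under the maximal torus. Our main result, Theorem~\ref{main}, is that for $G$ simple
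\[
\begin{array}{c}\C_q[G]\ \text{has an associative, left-covariant, ribbon}\\ \text{deformation of the de Rham complex}\end{array}
\quad\Longleftrightarrow\quad G\ \text{has type}\ A,\ C\ \text{or}\ D.
\]
As usual $B_2=C_2$. Thus the quantum symplectic and even orthogonal groups have associative calculi with the classical dimensions in every degree. The groups of type $B_r$ with $r\ge3$, $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ have none that is left-covariant and ribbon. The theorem does not exclude calculi that lack one of these two properties.

Section~3 gives the construction. Types $A$, $C$, $D$ are those in which the Lie algebra has a decomposition $\fu_-\oplus\mathfrak{gl}_r\oplus\fu_+$ with $\fu_\pm$ abelian. We quantise $\fu_\pm$ as in \cite{HecKol}, and $\mathfrak{gl}_r$ by its reflection equation algebra \cite{JosLet,BauSch}. The three pieces fit together as in Majid's double bosonisation \cite{Ma:dbos}. The new observation is that the cross relations are then only quadratic. The results of \cite{KMT,AkrMa} turn the calculus into a twisted cyclic cocycle of degree $\dim G$.

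Section~4 gives the obstruction. A calculus determines affine coordinates on the dual Poisson group, in which the Poisson bracket is at most quadratic. The affine structure is the pre-Lie structure of Majid and Tao \cite{MaTao}, and the quadratic condition plays the role of the vanishing of Hawkins' metacurvature \cite{Haw}. In Section~4.1 we show that the ribbon condition forces the coordinates to be weight vectors. In Section~4.2 the coordinate of highest weight singles out a parabolic subalgebra, and the problem becomes an elementary one about roots. Section~5 contains examples. The preliminary Section~2 translates calculi into subspaces of the quantum enveloping algebra and recalls the dual Poisson group.

We end with the picture behind the answer, which is not used in the proofs. Write a symplectic or even orthogonal matrix in block Gauss form $u_+\,l\,u_-$. Then $l$ is an arbitrary invertible $r\times r$ matrix, while $u_\pm$ are given by arbitrary symmetric or antisymmetric matrices. These entries are coordinates on the group, and the dual group acts on them by affine maps. The brackets between $u_+$ and $u_-$ involve the action of $l$ on $S^2\C^r$ or $\wedge^2\C^r$, which is quadratic in $l$. The obstruction shows that no choice of coordinates achieves the same in the remaining types.

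\section{Preliminaries: calculi, tangent spaces and the dual group}

Let $G$ be a simply connected complex simple Lie group of dimension $n$ and rank $r$, with Lie algebra $\g=\fn_+\oplus\h\oplus\fn_-$ and corresponding subgroups $N_\pm$, $T$, $B_\pm$. We write $\Phi\supset\Phi^+$ for the roots and positive roots, $\alpha_1,\dots,\alpha_r$ for the simple roots in Bourbaki's numbering, $\theta$ for the highest root and $\rho$ for half the sum of the positive roots. The invariant form identifies $\lambda\in\h^*$ with $h_\lambda\in\h$. We choose root vectors with $\langle e_\beta,f_\beta\rangle=1$.

We work over $k=\C[[\hbar]]$, with $q=e^\hbar$ and $\K=\C((\hbar))$. Let $U=U_\hbar(\g)$, with the conventions of \cite{Jan}. Thus $K_\lambda=q^{h_\lambda}$, $K_i=K_{\alpha_i}$, $q_i=q^{\langle\alpha_i,\alpha_i\rangle/2}$ and
\[ [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\quad \Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i. \]
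The square of the antipode $S$ is conjugation by $K_{2\rho}^{-1}$. Let $A=\C_q[G]$ be the Hopf algebra of matrix coefficients of the $U$-modules that are free of finite rank over $k$. It is free over $k$, with $A/\hbar A=\C[G]$, and $U\subset A^*$. For $X\in A^*$ put $X\la a=a_{(1)}X(a_{(2)})$ and $a\ra X=X(a_{(1)})a_{(2)}$. The Haar functional $\mathbf h$ obeys $\mathbf h(ba)=\mathbf h(\sigma(a)b)$, where the modular automorphism $\sigma$ or its inverse is $a\mapsto K_{2\rho}\la a\ra K_{2\rho}$. See \cite{KliSch}.

\begin{defi}
A {\em de Rham calculus} on $A$ is an associative left-covariant differential graded algebra $\Omega$ over $k$ such that $\Omega^0=A$, the algebra $\Lambda$ of left-invariant forms is free of finite rank, and $\Omega/\hbar\Omega$ is the algebraic de Rham complex of $G$ with its usual covariance. It is {\em ribbon} if $\sigma$ extends to an automorphism of the differential graded algebra $\Omega$.
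\end{defi}

By the theory of Hopf modules $\Omega=A\otimes\Lambda$. Hence $\Lambda/\hbar\Lambda=\wedge\g^*$, and $\Omega^j$ is a free $A$-module of rank $\binom nj$.

\begin{defi}
A {\em quadratic tangent space} is a submodule $\fT=\bigoplus_{i=1}^nkX_i\subset A^*$ such that $X_i(1)=0$, the $X_i$ reduce modulo $\hbar$ to a basis of $\g$, and for some $f^i_j\in A^*$
\begin{equation}\label{coid}
X_j(ab)=\epsilon(a)X_j(b)+\sum_iX_i(a)f^i_j(b),
\end{equation}
\begin{equation}\label{quad}
[\fT,\fT]\subset\fT+\hbar\,\fT\fT.
\end{equation}
\end{defi}

The following is Woronowicz's correspondence, combined with Drinfeld's flatness argument for quadratic algebras \cite{Dri:quad}.

\begin{prop}\label{dict}
De Rham calculi correspond to quadratic tangent spaces by the formula $da=\sum_i(X_i\la a)\omega^i$, where $\{\omega^i\}$ is a basis of $\Lambda^1$. The calculus is ribbon if and only if $S^2\fT=\fT$.
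\end{prop}

\proof Given $\Omega$, left covariance shows that $da$ has the stated form and that $\omega^ia=\sum_j(f^i_j\la a)\omega^j$ for some $f^i_j$. The Leibniz rule gives (\ref{coid}), and $d^2a=0$ gives
\begin{equation}\label{MC}
\sum_{i,j}X_iX_j\otimes\omega^i\omega^j+\sum_lX_l\otimes d\omega^l=0.
\end{equation}
The products $\omega^i\omega^j$ with $i<j$ form a basis of $\Lambda^2$, and the $\omega^i$ anticommute modulo $\hbar$. Comparing coefficients in (\ref{MC}) gives (\ref{quad}).

Conversely, let $\fT$ be given and let $\CF_m=(k+\fT)^m$. By (\ref{quad}) and Nakayama's lemma, $\CF_m$ is spanned by the ordered monomials of degree at most $m$. These are independent modulo $\hbar$ by the PBW theorem. So they form a basis, and $A\to\CF_m^*$ is onto. Let $\mathcal R$ be the kernel of $\fT\otimes\fT\to\CF_2/\CF_1$ and let $\mathcal S=T(\fT)/(\mathcal R)$. Then $\mathcal S_m$ reduces to $S^m\g$ and maps onto the free module $\CF_m/\CF_{m-1}$ of the same rank. Hence $\mathcal S_m$ is free.

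Put $\Lambda=T(\fT^*)/(\mathcal R^\perp)$. The reduced cobar complex of $\mathcal S$ in internal degree $m$ is a finite complex of free modules of finite rank, and its last cohomology group is $\Lambda^m$. Modulo $\hbar$ it is exact except at the last term, because $S\g$ is Koszul. The complex therefore splits. So $\Lambda^m$ is free, with reduction $\wedge^m\g^*$.

Now let $\varpi(a)=\sum_iX_i(a)\omega^i\in\fT^*$, and let $\mathcal I\subset A$ be the annihilator of $\CF_1$. By (\ref{coid}) it is a right ideal, so it defines a left-covariant first order calculus. The universal prolongation of this calculus is $A\otimes\Lambda'$, where $\Lambda'$ is the quotient of $T(\fT^*)$ by the relations $\varpi(a_{(1)})\otimes\varpi(a_{(2)})$ for $a\in\mathcal I$. This is proved in \cite[Chapters 12 and 14]{KliSch}, by formal manipulations that apply equally over $k$. Since $A\to\CF_2^*$ is onto, these relations are exactly $\mathcal R^\perp$. Thus $\Lambda'=\Lambda$. Modulo $\hbar$ we have $f^i_j=\delta^i_j\epsilon$, and we obtain the de Rham complex. Any other de Rham calculus with tangent space $\fT$ is a quotient of this one with the same ranks, and so equals it.

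Finally, the maps $a\mapsto a\ra K_\lambda$ extend to $\Omega$ by covariance. Hence $\sigma$ extends if and only if $S^2$ does. An extension of $S^2$ sends $\varpi(a)=S(a_{(1)})\,da_{(2)}$ to $\varpi(S^2a)$, which forces $S^2\fT=\fT$. Conversely, if $S^2\fT=\fT$ then $S^2$ preserves $\mathcal I$ and extends to the universal prolongation.
\eproof

Next we recall the quantum duality principle \cite{Dri:icm,Gav}. Let $I=\ker\epsilon\subset A$ and
\[ U'=\{u\in A^*\mid u(I^m)\subset\hbar^mk\ \text{for all}\ m\}. \]
This is a topological Hopf subalgebra of $U$, commutative modulo $\hbar$. With the bracket induced by $\hbar^{-1}[\ ,\ ]$, the quotient $U'/\hbar U'$ is the algebra of functions on the formal dual Poisson group $G^*$. If $X\in U$ reduces to an element of $\g$ and $\hbar X\in U'$, then that element is the differential at the identity of the function defined by $\hbar X$. For a de Rham calculus we have
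\begin{equation}\label{inU}
\hbar X_i\in U',\qquad f^i_j\in U'.
\end{equation}
Indeed, $\left(\begin{smallmatrix}\epsilon&\hbar X\\0&f\end{smallmatrix}\right)$ is a matrix representation of $A$ which is trivial modulo $\hbar$, so it maps $I^m$ to multiples of $\hbar^m$. In particular $X_i\in U$.

We use the standard model of $G^*$ \cite{STS,EveLu}. For $\xi\in\g$ let $\xi^L(g)=\xi g$ and $\xi^R(g)=g\xi$. The double $\fd=\g\oplus\g$ acts on $G$ by $(\xi,\xi')\mapsto\xi^L-\xi'^R$. It is the sum of the diagonal subalgebra, which acts by conjugation, and the Lie algebra of $G^*$. With $\{h_i\}$ an orthonormal basis of $\h$, these two subalgebras have dual bases which act by
\[
\{\eta_j\}=\{f_\beta^L-f_\beta^R,\ \ e_\beta^L-e_\beta^R,\ \ h_i^L-h_i^R\},\qquad
\{\xi^j\}=\{e_\beta^L,\ \ f_\beta^R,\ \ \tfrac12(h_i^L+h_i^R)\}.
\]
The orbit map through $1$ identifies $G^*$ with the formal neighbourhood of $1$ in $G$. Left translations become the action of the $\xi^j$. Up to a nonzero scalar the Poisson bracket becomes
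\begin{equation}\label{br}
\{\phi,\psi\}=2\sum_j\xi^j(\phi)\,\eta_j(\psi).
\end{equation}
As a bivector this is
\begin{equation}\label{biv}
\pi=\sum_{\beta>0}\big(e_\beta^L\wedge f_\beta^L+e_\beta^R\wedge f_\beta^R-2\,e_\beta^L\wedge f_\beta^R\big)-\sum_ih_i^L\wedge h_i^R.
\end{equation}
We write $g=g_+tg_-$ with $t\in T$, $g_+=\exp\sum u_\beta e_\beta$ and $g_-=\exp\sum u_{-\beta}f_\beta$. The joint eigenfunctions of the $\xi^j$ are the multiples of the functions $t^\lambda$, $\lambda\in\h^*$. By (\ref{br}),
\begin{equation}\label{dress}
\{t^\lambda,\psi\}=2\,t^\lambda\,(h_\lambda^L-h_\lambda^R)\psi.
\end{equation}
By the {\em weight} of a function we mean its weight under conjugation by $T$. Thus $u_\beta$ has weight $\beta$ for all $\beta\in\Phi$.

\section{De Rham calculi and cyclic cocycles in types $A$, $C$, $D$}

We first reduce the construction to a dimension count.

\begin{lm}\label{count}
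Let $\CE\subset U[\hbar^{-1}]$ be a $\K$-subspace containing $1$ which is a left coideal. Suppose that $\dim\CE\le n+1$, that $\dim\CE^2\le\binom{n+2}2$, and that the reduction of $\CE\cap U$ modulo $\hbar$ contains $\g$. Then $\fT=S(\CE\cap U)\cap\ker\epsilon$ is a quadratic tangent space.
\end{lm}

\proof The module $\CE\cap U$ is a free direct summand of $U$ of rank $\dim\CE$. So its reduction is exactly $\C\oplus\g$, and it is a left coideal of $U$. Its image under $S$ is a right coideal, which gives (\ref{coid}).

Let $\{Y_i\}$ be a basis of $\CE\cap U\cap\ker\epsilon$. The $\binom{n+2}2$ ordered monomials of degree at most 2 in the $Y_i$ are independent modulo $\hbar$. By the bound on $\dim\CE^2$ they form a $k$-basis of $\CE^2\cap U$. Expand $[Y_i,Y_j]$ in this basis. The constant term vanishes, as we see by applying $\epsilon$. The quadratic terms are divisible by $\hbar$, because $[Y_i,Y_j]$ reduces to an element of $\g$. Applying $S$ gives (\ref{quad}).
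\eproof

Now let $\g$ have type $A_r$, $C_r$ or $D_r$, and let $\fl\cong\mathfrak{gl}_r$ be the Levi subalgebra with simple roots $\alpha_1,\dots,\alpha_{r-1}$. Then $\g=\fu_-\oplus\fl\oplus\fu_+$, where $\fu_+$ is an abelian subalgebra and an irreducible $\fl$-module of lowest weight $\alpha_r$. Let $W$ be the $r$-dimensional $\fl$-module with the lowest weight $\nu$ given in the table.
\[
\begin{array}{c|ccc}
&A_r&C_r&D_r\\ \hline
\alpha_r&\varepsilon_r-\varepsilon_{r+1}&2\varepsilon_r&\varepsilon_{r-1}+\varepsilon_r\\
\nu&\alpha_r&\varepsilon_r&\varepsilon_r\\
\fu_+&W&S^2W&\wedge^2W
\end{array}
\]
Let $U_\fl$ be the $\K$-algebra generated by the $E_i,F_i$ with $i<r$ and the $K_\lambda$. It acts on $U[\hbar^{-1}]$ by $\ad(x)y=x_{(1)}yS(x_{(2)})$. We put
\[ V_+=\ad(U_\fl)E_r,\qquad V_-=\ad(U_\fl)(F_rK_r),\qquad M=\ad(U_\fl)K_{2\nu}. \]

We need one known fact \cite{JosLet,BauSch}. For an irreducible finite-dimensional $\fl$-module $Y$ of highest weight $\lambda$, put $M(Y)=\ad(U_\fl)K_{-2\lambda}$. Then $\dim M(Y)=(\dim Y)^2$, and $M(Y)M(Y')$ is the sum of the $M(Y'')$ over the irreducible constituents $Y''$ of $Y\otimes Y'$. This is usually stated for semisimple algebras. The central part of $\lambda$ only multiplies $M(Y)$ by a central grouplike element, so it holds for $\fl$ too.

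\begin{thm}\label{exist}
In types $A$, $C$, $D$ the space $\CE=\K+V_++V_-+M$ satisfies the hypotheses of Lemma~\ref{count}. It defines a ribbon de Rham calculus on $\C_q[G]$.
\end{thm}

\proof Let $m=\dim\fu_+$, so that $n=2m+r^2$. For $i<r$ we have $\ad(F_i)E_r=0$ and $\ad(E_i)(F_rK_r)=0$. Together with the Serre relations, this shows that $V_\pm$ are irreducible modules of dimension $m$, with lowest weight vector $E_r$ and highest weight vector $F_rK_r$ respectively. Also $M=M(W^*)$ has dimension $r^2$. Hence $\dim\CE\le n+1$.

The span of $1,E_r,F_rK_r,K_{2\nu}$ is a left coideal. The identity
\begin{equation}\label{adco}
\Delta(\ad(x)y)=x_{(1)}y_{(1)}S(x_{(3)})\otimes\ad(x_{(2)})y_{(2)}
\end{equation}
shows that $\CE$ is one too. It also shows that $\Delta M\subset U_\fl\otimes M$, and that $\Delta v-v\otimes1$ has second leg in $V_\pm$ for $v\in V_\pm$.

The reduction of $\CE\cap U$ contains nonzero multiples of $e_{\alpha_r}$ and $f_{\alpha_r}$. It contains $h_\nu$, from the element $(K_{2\nu}-1)/\hbar$. It is stable under $\ad[\fl,\fl]$, and these three elements generate $\fu_+$, $\fu_-$ and $\fl$ under that action. So it contains $\g$.

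It remains to bound $\dim\CE^2$, which we do in four steps.

(a) We have $M^2=M(S^2W^*)+M(\wedge^2W^*)$. Its dimension is at most $\binom{r+1}2^2+\binom r2^2=\binom{r^2+1}2$. By the table, $\fu_+^*$ is one of $W^*$, $S^2W^*$, $\wedge^2W^*$, and its highest weight is $-\alpha_r$. Hence
\begin{equation}\label{key}
K_r^2\in M+M^2.
\end{equation}

(b) For $y\in M$ and $v\in V_\pm$ we have $yv=(\ad(y_{(1)})v)\,y_{(2)}$. Hence $MV_\pm\subset V_\pm M$.

(c) Let $U^{\ge0}$ be the Hopf algebra generated by the $E_i$ and $K_\lambda$. Let $p$ be its Hopf projection onto $U_\fl^{\ge0}$, given by $E_r\mapsto0$. The elements $y$ with $(\mathrm{id}\otimes p)\Delta y=y\otimes1$ form a subalgebra $\mathcal N$, which contains $V_+$ by (\ref{adco}). By Radford's theorem \cite{Rad}, $U^{\ge0}\cong\mathcal N\otimes U_\fl^{\ge0}$. So the PBW theorem shows that $\mathcal N$ has the character of $S(\fu_+)$. Its part of degree 2 in $E_r$ contains $V_+^2$, whence $\dim V_+^2\le\binom{m+1}2$. The same argument with the generators $F_iK_i$ applies to $V_-^2$.

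(d) The tensor product of a lowest weight vector and a highest weight vector generates a tensor product of irreducible modules. Since multiplication is $\ad$-equivariant, $V_+V_-$ is generated under $\ad(U_\fl)$ by
\[ E_r\cdot F_rK_r=q_r^{-2}\,F_rK_r\cdot E_r+\frac{K_r^2-1}{q_r-q_r^{-1}}. \]
By (\ref{key}) we obtain $V_+V_-\subset V_-V_++\K+M+M^2$.

Altogether $\CE^2=\CE+V_+^2+V_-^2+M^2+V_-V_++V_+M+V_-M$, and so
\[ \dim\CE^2\le n+1+2\binom{m+1}2+\binom{r^2+1}2+m^2+2mr^2=\binom{n+2}2. \]
Finally, $\CE$ is spanned by weight vectors, so it is stable under $S^2$. Lemma~\ref{count} and Proposition~\ref{dict} complete the proof.
\eproof

\noindent\emph{Remark.} The space $\CE$ is defined by rational functions of $q$, and only finitely many ranks are involved in computing $\Lambda$. So for all but finitely many complex $q$ that are not roots of unity, it specialises to a left-covariant calculus with $\dim\Lambda^j=\binom nj$ for all $j$.

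\medskip
We now turn to cyclic cohomology, for which any de Rham calculus will do.

\begin{prop}\label{cyc}
Let $\Omega$ be a de Rham calculus. Then $H^*(\Omega)\cong H^*(\g)[[\hbar]]$. Let $\vol$ be a basis of $\Lambda^n$ and put $\int a\,\vol=\mathbf h(a)$. Then
\[ \varphi(a^0,\dots,a^n)=\int a^0\,da^1\cdots da^n \]
is a cyclic cocycle twisted by an automorphism $\sigma'$ of $A$, and its class is nonzero.
\end{prop}

\proof By (\ref{MC}), for any $U$-module $V$ the formula
\[ d(v\otimes\omega)=\sum_iX_iv\otimes\omega^i\omega+v\otimes d\omega \]
makes $V\otimes\Lambda$ a complex. It has the form $\mathrm{Hom}_U(P,V)$, where $P$ is a complex of finitely generated free $U$-modules. Modulo $\hbar$, $P$ is the Chevalley--Eilenberg resolution. Being complete and torsion-free, $P$ is therefore a free resolution of $k$.

Since $U\cong U(\g)[[\hbar]]$ as an algebra \cite{Dri:qh}, the cohomology of $V\otimes\Lambda$ is $H^*(\g,V/\hbar V)[[\hbar]]$ when $V$ is free of finite rank. The Peter--Weyl decomposition and Whitehead's lemma give $H^*(\Omega)=H^*(\Lambda)\cong H^*(\g)[[\hbar]]$.

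In particular $H^n(\Lambda)$ is free of rank one, so $d\Lambda^{n-1}=0$. Also $\mathbf h(X_i\la a)=0$, and hence $\int$ is closed. We have $\vol\cdot a=(\chi\la a)\vol$ for a character $\chi$ of $A$. Thus $\int\omega a=\int\sigma'(a)\omega$ for $\omega\in\Omega^n$, where $\sigma'(a)=\sigma(\chi\la a)$. The character of a closed functional with this property is a $\sigma'$-twisted cyclic cocycle \cite{KMT}, \cite[Theorem~8]{AkrMa}. Modulo $\hbar$, $\varphi$ is the fundamental cocycle of the compact form of $G$, which is not even a Hochschild coboundary.
\eproof

\section{The obstruction in the remaining types}

In this section $\g$ is any simple Lie algebra, and we suppose that $\C_q[G]$ has a ribbon de Rham calculus.

\subsection{Affine coordinates on the dual group}

\begin{prop}\label{aff}
There is a space $\CV$ of formal functions at $1\in G$, containing the constants, such that
\begin{enumerate}
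\item[(i)] taking the 1-jet at $1$ is a bijection from $\CV$ to $\C\oplus T_1^*G$;
\item[(ii)] $\CV$ is stable under the vector fields $\xi^j$;
\item[(iii)] $\{\CV,\CV\}\subset\CV^2$;
\item[(iv)] $\CV$ is stable under $h_\rho^L-h_\rho^R$.
\end{enumerate}
\end{prop}

\proof By (\ref{inU}), the elements $1$ and $\hbar X_i$ define functions on $G^*$. Their span has property (i), and by (\ref{coid}) it is stable under right translations. Multiplying (\ref{quad}) by $\hbar^2$ gives
\[ [\hbar\fT,\hbar\fT]\subset\hbar\big(\hbar\fT+(\hbar\fT)^2\big), \]
which is (iii).

Let $K=K_{2\rho}\in U'$. For $X\in\fT$, the element $KXK^{-1}-X$ lies in $\fT$ by the ribbon condition. It is divisible by $\hbar$, so it lies in $\hbar\fT$. Hence $[K,\hbar\fT]\subset\hbar(\hbar\fT)K$. The function defined by $K$ is $t^{c\rho}$ for some $c\neq0$, so (\ref{dress}) gives (iv). Composing with the inversion of $G^*$ replaces right translations by left translations and only changes the sign of the bracket.
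\eproof

From now on we use only these four properties.

\begin{lm}\label{torus}
$\CV$ is stable under $h^L$ and $h^R$ for every $h\in\h$.
\end{lm}

\proof Choose a basis $1,x_1,\dots,x_n$ of $\CV$. By (i) the $x_a$ are algebraically independent. Let $\mathbb F$ be the field of fractions of $\C[x_1,\dots,x_n]$. In these variables the $\xi^j$ are affine vector fields, and the bracket has coefficients of degree at most 2.

We claim that $\mathbb F$ contains the regular functions on the adjoint group. The matrix $\xi^j(x_a)$ is invertible over $\mathbb F$. So (\ref{br}) shows that $\eta_j(x_a)\in\mathbb F$, and hence $\eta_j=\sum_ic_{ji}\xi^i$ with $c_{ji}\in\mathbb F$. Regard $\eta_j-\sum_ic_{ji}\xi^i$ as an element $(\zeta_j,\zeta'_j)$ of $\fd\otimes\mathbb F$. It acts as zero at $g$, which means that $\zeta_j=\Ad_g\zeta_j'$. The $\zeta'_j$ form a basis, because $c_{ji}=0$ at $g=1$. Thus the entries of $\Ad_g$ lie in $\mathbb F$, which proves the claim.

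In particular $t^\lambda\in\mathbb F$ for $\lambda$ in the root lattice, since $t^{-\omega}$ is a lowest weight matrix coefficient when $\omega$ is dominant. Let $p_1,\dots,p_s$ be the distinct irreducible polynomials that occur in the factorisations of these functions. Up to a scalar,
\[ t^\lambda=\prod_ip_i^{m_i(\lambda)}, \]
where the $m_i$ are nonzero linear forms. The logarithmic derivative of $t^\lambda$ along $\xi^j$ is constant, so $p_i$ divides $\xi^j(p_i)$. By degrees, $p_i$ is an eigenfunction of each $\xi^j$. After scaling we therefore have $p_i=t^{\lambda_i}$. Since $\lambda=\sum_im_i(\lambda)\lambda_i$, the $\lambda_i$ span $\h^*$.

We show that each $p_i$ divides $\{p_i,x\}$ for all $x\in\CV$. Suppose that this fails for some $i$, and let $\mathcal O\subset\mathbb F$ be the local ring at $p_i$. Let $\chi$ be an irreducible character of the adjoint group. By (\ref{br}) it is a Casimir function. If $\chi=f/p_i^m$ with $m>0$ and $f$ a unit of $\mathcal O$, then $m\{p_i,x\}/p_i=\{f,x\}/f\in\mathcal O$ for all $x$, contrary to our supposition. So $\chi\in\mathcal O$.

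The ring $\mathcal O$ is stable under the $\xi^j$, and the $\eta_j$ annihilate $\chi$. By the PBW theorem, $\mathcal O$ contains the $\fd$-module generated by $\chi$. This module consists of all matrix coefficients of the representation. It follows that $m_i(\omega)\le0$ for every dominant $\omega$ in the root lattice. As $m_i\ne0$ and $2\rho$ is strictly dominant, we get $m_i(2\rho)\ne0$. On the other hand, by (iv) and (\ref{dress}),
\[ \sum_lm_l(2\rho)\,\frac{\{p_l,x\}}{p_l}=\frac{\{t^{2\rho},x\}}{t^{2\rho}}\in\CV. \]
Every term with $l\ne i$ lies in $\mathcal O$. So the term with $l=i$ does too, a contradiction.

Thus $\{p_i,x\}/p_i$ is a polynomial, and it has degree at most 1 by (iii). By (\ref{dress}), $\CV$ is stable under $h^L-h^R$ for $h=h_{\lambda_i}$, and hence for all $h\in\h$. It is stable under $h^L+h^R$ by (ii).
\eproof

By Lemma~\ref{torus} and (i), we have a weight decomposition
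\[ \CV=\CV_0\oplus\bigoplus_{\beta\in\Phi}\C x_\beta,\qquad \dim\CV_0=r+1. \]
Each $x_\beta$ is an eigenfunction of all $h^L$ and $h^R$. So we can normalise it as
\[ x_\beta=t^{\lambda_\beta}u_\beta+(\text{terms of order at least 2 in the }u\text{'s}),\qquad\lambda_\beta\in\h^*. \]

\begin{lm}\label{expo}
There is an affinely independent set $\CL\subset\h^*$ such that $\beta+\lambda_\beta+\lambda_{-\beta}\in\CL+\CL$ for all $\beta>0$.
\end{lm}

\proof The restriction $\CV|_T=\CV_0|_T$ is a finite-dimensional space stable under translations. It therefore consists of exponential polynomials. Let $\CL$ be the set of exponents that occur. Then $t^\lambda\in\CV|_T$ for each $\lambda\in\CL$. These functions have linearly independent 1-jets $(1,\lambda)$ by (i), so $\CL$ is affinely independent.

At a point $t\in T$, write $\partial_\gamma=\partial/\partial u_\gamma$. For $\gamma>0$ we have
\[ e_\gamma^L=\partial_\gamma,\qquad e_\gamma^R=t^\gamma\partial_\gamma,\qquad f_\gamma^L=t^\gamma\partial_{-\gamma},\qquad f_\gamma^R=\partial_{-\gamma}, \]
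and $h^L=h^R$. Hence (\ref{biv}) gives
\[ \{x_\beta,x_{-\beta}\}|_T=2(t^\beta-1)\,t^{\lambda_\beta+\lambda_{-\beta}}. \]
By (iii) this lies in $(\CV|_T)^2$, whose exponents belong to $\CL+\CL$.
\eproof

\subsection{Reduction to root systems}

For a set $J$ of simple roots, let $\Psi_J$ be the set of positive roots that involve at least one member of $J$. Let $P_J\supset B_-$ be the parabolic subgroup whose roots are those not in $\Psi_J$. For $h\in\h$ we define functions
\[ z_\beta(g_+tg_-)=\langle f_\beta,\Ad(g_+)h\rangle,\qquad\beta>0. \]
The linear term of $z_\beta$ is $-\beta(h)u_\beta$.

\begin{lm}\label{high}
There are a nonempty set $J$ of simple roots and an element $h\in\h$ with the following properties.
\begin{enumerate}
\item[(a)] $\Psi_J=\{\beta>0\mid\beta(h)\ne0\}$, and $\lambda_\beta=\lambda_\theta$ for all $\beta\in\Psi_J$.
\item[(b)] The $z_\beta$ with $\beta\in\Psi_J$ are coordinates on the big cell of $G/P_J$. In these coordinates the bivector $\sum_{\gamma>0}e_\gamma^L\wedge f_\gamma^L$ has coefficients of degree at most 2.
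\end{enumerate}
\end{lm}

\proof For $\gamma>0$, the function $f_\gamma^Rx_\theta\in\CV$ has weight $\theta+\gamma$, so it vanishes. Hence $x_\theta=t^{\lambda_\theta}\phi(g_+)$, where $\phi$ is a polynomial of weight $\theta$ on $N_+$.

Let $\alpha$ be simple and let $m_\alpha=\langle\theta,\alpha^\vee\rangle$. Then $\theta-(m_\alpha+1)\alpha$ is neither a root nor zero, so $(e_\alpha^L)^{m_\alpha+1}\phi=0$. Thus $\phi$, viewed as a functional on $U(\fn_+)$, vanishes on the right ideal generated by the $e_\alpha^{m_\alpha+1}$. By the standard presentation of finite-dimensional irreducible modules \cite[\S21.4]{Hum}, this ideal is the annihilator of $\langle f_\theta,\ \rangle$ in the dual of the adjoint module. Therefore $\phi(g_+)=\langle f_\theta,\Ad(g_+)h\rangle$ for some $h\in\g$. Comparing weights gives $h\in\h$, and the linear term gives $\theta(h)\neq0$.

Applying the $e_\gamma^L$ repeatedly, we find that $t^{\lambda_\theta}z_\beta\in\CV$ for all $\beta>0$. This function has weight $\beta$, so
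\[ t^{\lambda_\theta}z_\beta=-\beta(h)\,x_\beta. \]
Put $\Psi=\{\beta>0\mid\beta(h)\neq0\}$ and $\fu=\bigoplus_{\beta\in\Psi}\C e_\beta$. Then $\lambda_\beta=\lambda_\theta$ for $\beta\in\Psi$, and $z_\beta=0$ for $\beta\notin\Psi$. So the span of $\Ad(N_+)h$ lies in $\C h+\fu$. It also contains $h$ and $[\fn_+,h]=\fu$. It follows that $\fu$ is an ideal of $\fn_+$.

Let $J$ be the set of simple roots in $\Psi$. The ideal generated by their root vectors has roots $\Psi_J$, while the positive roots outside $\Psi_J$ vanish on $h$. Hence $\Psi=\Psi_J$, which proves (a).

The Levi subgroup of $P_J$ fixes $h$, so the $z_\beta$ are right $P_J$-invariant. They are related to exponential coordinates on the big cell by a triangular polynomial map with nonzero diagonal, so they are coordinates there. On such functions (\ref{biv}) reduces to $\sum e_\gamma^L\wedge f_\gamma^L$. Thus $\{z_\beta,z_{\beta'}\}$ is a polynomial in the $z$'s. By (\ref{dress}) and (iii), there is a constant $c$ such that
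\[ t^{2\lambda_\theta}\big(\{z_\beta,z_{\beta'}\}+c\,z_\beta z_{\beta'}\big)=\{t^{\lambda_\theta}z_\beta,t^{\lambda_\theta}z_{\beta'}\}\in\CV^2. \]
Now restrict to $N_+$. For reasons of weight, $\CV|_{N_+}$ is spanned by $1$ and the $x_\gamma$ with $\gamma>0$. These $x_\gamma$ are algebraically independent on $N_+$, and they include nonzero multiples of the coordinates $z_\beta$. So the polynomial $\{z_\beta,z_{\beta'}\}$ has degree at most 2.
\eproof

Call two roots $\beta,\gamma$ an {\em $A_2$-pair} if they form a base of $\Phi\cap(\mathbb Z\beta+\mathbb Z\gamma)$ and this root system has type $A_2$.

\begin{lm}\label{cubic}
Let $J$ be as in Lemma~\ref{high}. Then $\Psi_J$ contains no $A_2$-pair. If $\g$ has type $B_r$ with $r\ge3$, then $J\neq\{\alpha_r\}$.
\end{lm}

\proof Suppose that $\beta,\gamma\in\Psi_J$ is an $A_2$-pair. Then $\beta+\gamma\in\Psi_J$ also. Let $N'\subset N_+$ be the subgroup with these three roots. A function of weight $\mu$ vanishes on $N'$ unless $\mu\in\mathbb Z\beta+\mathbb Z\gamma$. So only these three roots contribute to the brackets of $z_\beta,z_\gamma,z_{\beta+\gamma}$ on $N'$, and all other $z$'s vanish on $N'$. Property (b) thus passes to the flag variety of $SL_3$.

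Write the points of its big cell as $\left(\begin{smallmatrix}1&a&c\\0&1&b\\0&0&1\end{smallmatrix}\right)$. The matrix units act by
\begin{align*}
e_{12}&=\partial_a+b\partial_c,& f_{12}&=-a^2\partial_a+c\partial_b,\\
e_{23}&=\partial_b,& f_{23}&=(ab-c)\partial_a-b^2\partial_b-bc\partial_c,\\
e_{13}&=\partial_c,& f_{13}&=a(ab-c)\partial_a-bc\partial_b-c^2\partial_c.
\end{align*}
Up to a common factor, this gives $\{a,b\}=2c-ab$ and $\{a,c\}=ac$. The coordinates $z_\beta,z_\gamma,z_{\beta+\gamma}$ are nonzero multiples of $a$, $b$ and $w=c-\kappa ab$, where $\kappa=\beta(h)/(\beta+\gamma)(h)$. Here $\kappa\ne0,1$. But
\[ \{a,w\}=(1-2\kappa)\,aw+2\kappa(1-\kappa)\,a^2b \]
is cubic, which contradicts (b).

Now let $\g=\mathfrak{so}_{2r+1}$ and suppose that $J=\{\alpha_r\}$. The nilradical is spanned by the root vectors for $\varepsilon_i$ and $\varepsilon_i+\varepsilon_j$. If $X$ and $Y$ lie in these two parts, then $\Ad(e^{X+Y})h=h-\varepsilon_1(h)(X+2Y)$. So the $z$'s are exponential coordinates up to scale.

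To compute with them, write $\mathfrak{so}_{2r+2}$ as the matrices $\left(\begin{smallmatrix}\mathsf a&\mathsf b\\\mathsf c&-\mathsf a^t\end{smallmatrix}\right)$ with $\mathsf b,\mathsf c$ antisymmetric and indices $0,\dots,r$. It acts on antisymmetric matrices $Z$ by the vector fields
\[ \dot Z=\mathsf b+\mathsf aZ+Z\mathsf a^t-Z\mathsf cZ. \]
We realise $\g$ as the annihilator of the sum of the two basis vectors with index $0$. The space of $Z$'s is then the big cell of $G/P_J$. With $\mathsf e_{ij}$ the matrix units, the root vectors for $\pm\varepsilon_i$ are
\[ (\mathsf a,\mathsf b,\mathsf c)=(-\mathsf e_{i0},\ \mathsf e_{i0}-\mathsf e_{0i},\ 0),\qquad(\mathsf a,\mathsf b,\mathsf c)=(\mathsf e_{0i},\ 0,\ \mathsf e_{i0}-\mathsf e_{0i}). \]
Their pairing is nonzero and independent of $i$. Put $w_j=Z_{j0}$. The first of these vector fields is affine. Let $\ell_i$ be its linear part, and let $Q_i$ be the quadratic part of the second. Then $\ell_i(w_j)=0$ and, for $j,l\ge1$,
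\[ \ell_i(Z_{jl})=\delta_{ij}w_l-\delta_{il}w_j,\qquad Q_i(Z_{jl})=w_jZ_{il}-w_lZ_{ij}. \]
The root vectors for $\varepsilon_i+\varepsilon_j$ act by constant vector fields, and those for $\pm(\varepsilon_i-\varepsilon_j)$ by linear ones.

It follows that the orbits through $Z=0$ of one-parameter subgroups of the nilradical are straight lines. So the entries of $Z$ are exponential coordinates. It also follows that only the short roots contribute cubic terms to the bivector. Up to a nonzero factor, the cubic part of $\{Z_{12},Z_{13}\}$ is
\[ \sum_i\big(\ell_i(Z_{12})Q_i(Z_{13})-Q_i(Z_{12})\ell_i(Z_{13})\big)=-2w_1\,(w_1Z_{23}-w_2Z_{13}+w_3Z_{12}). \]
This is nonzero, which again contradicts (b).
\eproof

\begin{thm}\label{main}
Let $G$ be simple. Then $\C_q[G]$ has a ribbon de Rham calculus if and only if $G$ has type $A_r$, $C_r$ or $D_r$.
\end{thm}

\proof Existence is Theorem~\ref{exist}. For the converse, suppose that a calculus exists, and let $J$ be given by Lemma~\ref{high}.

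The Chevalley anti-involution of $G$ fixes $T$, exchanges $N_+$ with $N_-$, and changes the sign of (\ref{biv}). It therefore preserves properties (i)--(iv). Applying Lemmas~\ref{high} and~\ref{cubic} to the image of $\CV$, we obtain a second nonempty set $J'$. It obeys the restrictions of Lemma~\ref{cubic}, and $\lambda_{-\beta}=\lambda_{-\theta}$ for $\beta\in\Psi_{J'}$. Put $\Sigma=\Psi_J\cap\Psi_{J'}$. By Lemma~\ref{expo},
\[ \Sigma+\lambda_\theta+\lambda_{-\theta}\subset\CL+\CL. \]

Since $\CL$ is affinely independent, a sum of four of its elements determines them as a multiset. Such a multiset splits into two pairs in at most three ways. If it splits into two equal pairs, then it splits in at most two ways. Counting unordered sums, and allowing equal summands, we conclude:
\begin{quote}
$(*)$\ \ No vector is a sum of two elements of $\Sigma$ in four ways, and no vector in $2\Sigma$ is such a sum in three ways.
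\end{quote}
We now go through the remaining types. Whatever we deduce about $J$ from Lemma~\ref{cubic} holds for $J'$ as well.

{\em Type $B_r$, $r\ge3$.} The roots $\varepsilon_1-\varepsilon_r$ and $\varepsilon_2+\varepsilon_r$ form an $A_2$-pair. The first involves $\alpha_1,\dots,\alpha_{r-1}$ and the second involves $\alpha_2,\dots,\alpha_r$. Hence $J$ is $\{\alpha_1\}$ or $\{\alpha_r\}$, and the latter is excluded by Lemma~\ref{cubic}. So $\Sigma=\Psi_{\{\alpha_1\}}$. This violates $(*)$, because
\[ \varepsilon_1+\varepsilon_1=(\varepsilon_1+\varepsilon_2)+(\varepsilon_1-\varepsilon_2)=(\varepsilon_1+\varepsilon_3)+(\varepsilon_1-\varepsilon_3). \]

{\em Type $G_2$.} Here $\alpha_1$ is short. The long roots $\alpha_2$ and $3\alpha_1+\alpha_2$ form an $A_2$-pair, so $J=J'=\{\alpha_1\}$. This violates $(*)$, because
\[ 2(2\alpha_1+\alpha_2)=\alpha_1+(3\alpha_1+2\alpha_2)=(\alpha_1+\alpha_2)+(3\alpha_1+\alpha_2). \]

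{\em Type $F_4$.} We write roots by their coefficients in the simple roots. The long roots $1120$ and $1222$ form an $A_2$-pair, and both involve $\alpha_1,\alpha_2,\alpha_3$. The short roots $0111$ and $1121$ form an $A_2$-pair, and both involve $\alpha_4$. So no nonempty $J$ is possible.

{\em Types $E_6$, $E_7$, $E_8$.} Any two roots whose sum is a root form an $A_2$-pair. Hence the nilradical with roots $\Psi_J$ is abelian. This means that $J$ consists of a single simple root, which has coefficient 1 in $\theta$. In $E_8$ there is no such root.

In $E_7$ we must have $J=J'=\{\alpha_7\}$. The roots of the subsystem $D_6$ on $\alpha_2,\dots,\alpha_7$ that involve $\alpha_7$ are, in its standard coordinates, $\varepsilon_1\pm\varepsilon_j$ for $2\le j\le6$. They form five pairs with the same sum, which violates $(*)$.

In $E_6$ each of $J,J'$ is $\{\alpha_1\}$ or $\{\alpha_6\}$. So $\Sigma$ contains the eight roots that involve both $\alpha_1$ and $\alpha_6$. These are the weights of an 8-dimensional irreducible representation of the $D_4$ on $\alpha_2,\dots,\alpha_5$. They form four pairs with the same sum, which violates $(*)$.
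\eproof

\noindent\emph{Remark.} The obstruction used only (\ref{coid}), (\ref{quad}) and $S^2\fT=\fT$. It therefore applies to a calculus that is given only in degrees at most 2.

\section{Examples}

\subsection{The quantum group $SL_2$}

Here Theorem~\ref{exist} gives the span of $1,E,FK,K^2$. This is the three-dimensional calculus of \cite{Wor1}.

The ribbon condition is not automatic. Let $c=(q-q^{-1})^{-1}$ and put
\[ y=K^{-1},\qquad x=E+cK,\qquad z=FK-qcK. \]
These are essentially the equitable generators of \cite{ITW}. Together with $1$ they span a left coideal, and they obey
\[ yx-q^{-2}xy=q^{-1},\qquad yz-q^2zy=q^2,\qquad xz-q^{-2}zx=-c. \]
The elements $(y-1)/\hbar$, $x-c$ and $z+qc$ reduce to a basis of $\mathfrak{sl}_2$. So Lemma~\ref{count} gives a de Rham calculus. It is not ribbon, since $KxK^{-1}$ is not in the span. We have not decided whether non-ribbon calculi exist in the types excluded by Theorem~\ref{main}.

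\subsection{The quantum group $Sp_4$}

This is the first case outside type $A$. We take $\langle\alpha_1,\alpha_1\rangle=2$, so that $\alpha_2$ is long and $K_{2\nu}=K_2$. The three parts of $\CE$ have the bases
\begin{align*}
V_+:&\quad E_2,\quad \ad(E_1)E_2,\quad \ad(E_1)^2E_2,\\
V_-:&\quad F_2K_2,\quad \ad(F_1)(F_2K_2),\quad \ad(F_1)^2(F_2K_2),\\
M:&\quad K_2,\quad E_1K_2,\quad F_1K_1K_2,\quad (F_1E_1-q^2E_1F_1)K_1K_2.
\end{align*}
The element $K_2^2$ in (\ref{key}) is the square of a generator. We obtain an associative calculus with $\binom{10}j$ invariant $j$-forms. By Proposition~\ref{cyc} it has cohomology in degrees $0,3,7,10$, and it gives a nontrivial twisted cyclic 10-cocycle.

\subsection{The symmetry groups of the octonions}

Consider the chain $G_2\subset Spin_7\subset Spin_8$. The quantum group of $Spin_8$ has three ribbon de Rham calculi from Theorem~\ref{exist}, one for each outer node of the Dynkin diagram, and triality permutes them. By Theorem~\ref{main}, the quantum groups of $Spin_7$ and $G_2$ have none.

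The cotwisted calculus of \cite{BegMa} exists for every $G$, and the braided cyclic cocycles of \cite{AkrMa} apply to it. For $Spin_7$, $G_2$ and the other groups excluded by Theorem~\ref{main}, its nonassociativity cannot be removed by weakening bicovariance to left covariance together with the ribbon condition.

\end{document}
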